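\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bone}{{\bf 1}}
\newcommand{\xo}{\xi^{(0)}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\title{Coupling an infinite dimensional epidemic to branching processes
beyond $N^{2/3}$ infections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Markovian model of parasitic infection among $N$ hosts, Barbour showed that
the epidemic can be made to coincide with a branching process, with high
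probability, for the first $o(N^{2/3})$ infections. We show that the range becomes
$o(N)$ if the contact rate of the branching process is a function of time that is
chosen afresh $O(\log\log N)$ times. The total variation error over $M$ infections is
then $O(M/N)$, in place of $O(M^{3/2}/N)$. Without such updates, no choice of contact
rate goes beyond $N^{2/3}$, and we find the asymptotic error of the usual
approximation at that order. These results hold for all supercritical parameter
values. Under a condition limiting the dispersion of parasite burdens, the range
attainable with $k$ updates is exactly $o(N^{1-3^{-(k+1)}})$.
\end{abstract}

\section{Introduction}

While only a small part of a large population is infected, the infected individuals
hardly compete for susceptibles, and their lines of descent are almost independent.
This is the reason for approximating an epidemic by a branching process, an idea going
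back to Whittle~(1955). In its strongest form, the approximation asserts that the two
processes can be constructed so as to have the same path, until $M$ of the $N$
individuals have been infected. The smallest possible probability of failure is the total
variation distance between the two path distributions, and the question is how large
$M$ can be if this distance is to remain small.

The coupling of Ball~(1983) and Ball and Donnelly~(1995) succeeds for
$M=o(\sqrt N)$. By working with the likelihood ratio, Barbour and Utev~(2004) reached
$M=o(N^{2/3})$ for the Reed--Frost epidemic. Barbour~(2007) obtained the same range,
with an error of order $M^{3/2}/N$, for the infinite dimensional BK-model of Barbour and
Kafetzaki~(1993). We know of no longer range for the coincidence of paths in a
supercritical epidemic. The later stages have been described in weaker senses.
Barbour and Reinert~(2013) and Barbour, Hamza, Kaspi and Klebaner~(2015) show that the
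process follows a deterministic curve with a random time shift, and Bansaye, Erny and
M\'el\'eard~(2023) approximate population sizes and hitting times through the
intermediate phase. Such results do not control the distribution of the path in total
variation.

In this paper, we determine what stops the coupling at $N^{2/3}$ in the BK-model, and
show how to continue it. It is natural to try to compensate for the loss of susceptibles
by letting the contact rate of the branching process vary with time. We prove that this
alone gains nothing, because a rate fixed in advance cannot anticipate the random time
shift. However, the time shift is almost determined by the early part of the path. If
the rate function may be chosen again just once, using the state then reached, the
exponent rises above $2/3$. With $O(\log\log N)$ such updates, every $M=o(N)$ is covered.
For an explicit range of parameters, including the Markovian SIS epidemic, the best
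exponents for $0,1,2,\dots$ updates are $2/3,\,8/9,\,26/27,\dots$.

Several ingredients come from earlier work. The use of likelihood ratios follows Barbour
and Utev~(2004) and Barbour~(2007); Lalley~(2009) uses their weak limits to study critical
spatial epidemics. Barbour and Luczak~(2008) prove laws of large numbers by comparison
with independent individuals whose rates are taken from the deterministic equations, and
our choice of rates is of this kind. Time inhomogeneous birth and death approximations
are used for inference in SIR epidemics by Ball and Neal~(2023, 2025).

\section{The BK-model}\label{model}

A state is a sequence $\xi=(\xi_j,\,j\ge1)$ of non-negative integers with finite sum,
where $\xi_j$ counts the hosts carrying $j$ parasites. Let $Y_1,Y_2,\dots$ be independent
and identically distributed non-negative integer valued random variables, with mean
$\theta>0$ and variance $v<\infty$, and put $p_{lj}:=\pr[Y_1+\dots+Y_l=j]$. Fix
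$\lambda,\mu>0$. All the processes that we consider have transitions
\begin{equation}\label{rates}
\begin{array}{lll}
 \xi\to\xi+e(j-1)-e(j) &\mbox{at rate}\quad j\mu\xi_j, & j\ge1;\\[1ex]
 \xi\to\xi+e(j) &\mbox{at rate}\quad a(t)\,\lambda\sum_{l\ge1}\xi_lp_{lj}, & j\ge1,
\end{array}
\end{equation}
where $e(j)$ is the $j$-th unit vector and $e(0):=0$. These are parasite deaths and
infections, respectively. The {\em multiplier} $a$ is a bounded non-negative process,
predictable for the filtration $(\ff_t)$ of the canonical path $X$. We write $\pr^a$ for the
resulting law. The initial state is a fixed $\xo\ne0$, unless another is shown as a
subscript. Define
\[
 S(\xi):=\sum_j\xi_j,\qquad \Pi_r(\xi):=\sum_jj^r\xi_j,\qquad
 \Lambda(\xi):=\lambda\sum_l\xi_l(1-p_{l0}),
\]
and abbreviate $S(X(t))$ to $S(t)$, and so on. Note that
$\lambda_0S\le\Lambda\le\lambda S$, where $\lambda_0:=\lambda(1-p_{10})>0$. The BK-model with
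$N\ge S(\xo)$ hosts has multiplier
\[
 a^N(t):=(1-S(t-)/N)^+,
\]
and the usual branching approximation has multiplier $1$.

Let $B(t)$ be the number of infections in $(0,t]$, and let $\s_n\le\infty$ be the time of
the $n$-th, with $\s_0:=0$. Put $\hh_n:=\ff_{\s_n}$ and $S_n:=n+S(\xo)$, so that $S\le S_n$
up to time $\s_n$. Define
\[
 d_M(a,b):=\sup_{A\in\hh_M}|\pr^a[A]-\pr^b[A]|,\qquad \Delta(M,N):=d_M(a^N,1).
\]
Theorem~3.2 of Barbour~(2007) states that $\Delta(M,N)\le8S_M\sqrt M/N$. The artificial
infections added there after extinction do not affect the distance.

Any deterministic multiplier gives a time inhomogeneous Markov branching process. We
say that $b$ {\em has $k$ updates}, and write $b\in\cB_k$, if there are stopping times
$0=\tau_0\le\tau_1\le\dots\le\tau_k\le\tau_{k+1}=\infty$ such that
\begin{equation}\label{updates}
 b(t)=g_i(t)\quad\mbox{for }\tau_i<t\le\tau_{i+1},\quad 0\le i\le k,
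\end{equation}
where the whole function $g_i$ is determined by $\ff_{\tau_i}$. Under $\pr^b$, the path is
thus made up of $k+1$ pieces, each a branching process given the preceding ones. Our main
concern is with
\[
 \Delta_k(M,N):=\inf_{b\in\cB_k}d_M(a^N,b).
\]
This is non-decreasing in $M$ and non-increasing in $k$, and $\Delta_0\le\Delta$.

Let $q$ be the extinction probability under $\pr^1$. If $q=1$, then
$\sup_M\Delta(M,N)\to0$; see (\ref{ceiling}) below. {\em We therefore assume throughout that
$q<1$.} Theorem~\ref{main} bounds $\Delta_k$, and shows that $O(\log\log M)$ updates
give an error of order $M/N$. Theorem~\ref{sharp} shows that the exponent $2/3$ is exact
for $\Delta_0$ and for $\Delta$. It also gives the exact exponent for every $\Delta_k$,
provided that
\begin{equation}\label{R}
 \lambda\theta(\theta-1)<\mu ,
\end{equation}
as is always the case if $\theta\le1$. Condition (\ref{R}) is assumed only where stated.
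Finally, Theorem~\ref{profile} gives the asymptotics of $\Delta(M,N)$ for $M$ of order
$N^{2/3}$.

For $a\le1$, the process can be constructed as follows. Each host makes contacts
according to its own Poisson process of rate $\lambda$. Each contact carries a uniform mark
in $[0,1]$, and an independent copy of $Y_1$ for each parasite of the host. If the mark is
at most $a(t)$, the parasites place these numbers of offspring in a new host. Two
comparisons follow, valid from any stopping time onwards.
\begin{itemize}
\item[(C1)] The families of the hosts now infected, counting members that later recover,
are dominated by independent Yule processes of rate $\lambda$.
\item[(C2)] Tag one parasite in each of the $s$ infected hosts, and let tags be inherited.
The tagged parasites evolve according to (\ref{rates}), with the same multiplier,
starting from $se(1)$. If $a\ge1-\e$, keeping only contacts with marks at most $1-\e$
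leaves $s$ independent processes with law $\pr^{1-\e}_{e(1)}$.
\end{itemize}

The drifts of $\Pi_1$ and $\Pi_2$ are $(\lambda\theta a-\mu)\Pi_1$ and
$(\lambda\theta^2a-2\mu)\Pi_2+(\lambda va+\mu)\Pi_1$. Put $\beta:=\lambda\theta-\mu$. For
$a\le1$, the process $e^{-\beta t}\Pi_1(t)$ is thus a supermartingale. Condition (\ref{R})
says that $\lambda\theta^2-2\mu<\beta$, and so implies that
\begin{equation}\label{second}
 \ex^a_\xi\Pi_2(t)\le C\,\Pi_2(\xi)e^{\beta t}\qquad\mbox{whenever }a\le1.
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line. They
depend only on the model parameters, on $\xo$, and on the numbers $\alpha'$ and $\e_0$ fixed in
Lemma~\ref{growth}.

The number of infected hosts may grow more slowly than the number of parasites; see
Barbour, Heesterbeek and Luchsinger~(1996). We measure its growth by
\[
 \alpha:=\sup_{t>0}\,t^{-1}\log\ex^1_{e(1)}S(t),
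\]
and need only that $0<\alpha\le\min(\lambda,\beta)$. The upper bound follows from (C1) and
$S\le\Pi_1$. For positivity, note that $q<1$ implies that the line of a single parasite
survives with positive probability. Hence, by (C2), for each $K$ the probability
$\pr^1[\liminf_{r\to\infty}S(r)\ge K\mid\ff_t]$ is bounded away from zero on $\{S(t)>0\}$.
By L\'evy's zero--one law, $S(t)\to\infty$ almost surely on survival. Fatou's lemma now
gives $\ex^1_{e(1)}S(t)\to\infty$, so that $\alpha>0$.

\section{Likelihoods and growth}\label{prelim}

The first lemma reduces total variation bounds to integrals along the path. Inequalities
of this type are standard (Jacod and Shiryaev 2003, Chapter~V.4), and we include the
short proof.

\begin{lemma}\label{compare}
For multipliers $a$ and $b$, let
\[
 I:=\int_0^{\s_M}(a-b)^2\Lambda\,dt,\qquad H:=\int_0^{\s_M}(\sqrt a-\sqrt b)^2\Lambda\,dt .
\]
{\rm(1)} If $b\ge1/2$ up to time $\s_M$, then $d_M(a,b)\le(\ex^aI)^{1/2}$, and
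$d_M(a,b)\le\sqrt\eta+\pr^a[I\ge\eta]$ for all $\eta>0$.

\noindent{\rm(2)} In all cases, $d_M(a,b)\ge\frac14\ex^a(H\wedge2)$, and
$d_M(a,b)\ge\pr^a[H>K]-e^{-K/2}$ for all $K>0$.
\end{lemma}

\proof
A path stopped at $\s_M$ has finitely many jumps. On $\hh_M$, the absolutely continuous
part of $\pr^b$ with respect to $\pr^a$ has density
\begin{equation}\label{LR}
 L=\exp\Bigl\{-\int_0^{\s_M}(b-a)\Lambda\,dt\Bigr\}
   \prod_{l\le M:\,\s_l<\infty}\frac{b(\s_l)}{a(\s_l)} .
\end{equation}
In case (1), the relative entropy of $\pr^a$ with respect to $\pr^b$ is therefore
\[
 \ex^a\int_0^{\s_M}\{a\log(a/b)-a+b\}\Lambda\,dt
 \le\ex^a\int_0^{\s_M}\frac{(a-b)^2}b\,\Lambda\,dt\le2\ex^aI,
\]
and Pinsker's inequality gives the first bound. Now let $b'$ equal $b$ until
$\int_0^t(a-b)^2\Lambda$ reaches $\eta$, and equal $a$ afterwards. The same calculation gives
$d_M(a,b')\le\sqrt\eta$. Since $\pr^b$ and $\pr^{b'}$ agree on $\hh_M$-measurable subsets
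of $\{I<\eta\}$, the second bound follows.

For (2), observe that $\sqrt L\,e^{H/2}$ is just (\ref{LR}) with $\sqrt{ab}$ in place of
$b$, and so has $\pr^a$-mean at most $1$. Writing $d:=d_M(a,b)$, we deduce that
\[
 1-d=\ex^a(L\wedge1)\le\pr^a[H\le K]+e^{-K/2},
\]
and also that
$1\ge\ex^a\{(L\wedge1)(e^{H/2}\wedge2)\}\ge1+\frac12\ex^a(H\wedge2)-2d$.
\ep

Taking $a=1$ and $b=a^N$, and using $\ex^1\int_0^{\s_M}\Lambda\,dt\le M$, we obtain
\begin{equation}\label{basic}
 \Delta(M,N)\le S_M\sqrt M/N\qquad\mbox{if }S_M\le N/2,
\end{equation}
which removes the factor $8$ from Barbour's bound. Also,
$\Delta(M,N)\le\Delta(m,N)+\pr^1[\s_m<\infty]$ for any $m$, and $\pr^1[\s_m<\infty]$
decreases to $1-q$. Hence
\begin{equation}\label{ceiling}
 \limsup_{N\to\infty}\,\sup_M\Delta(M,N)\le1-q .
\end{equation}

The next lemma shows that a process that has produced many infections grows steadily
thereafter, however the parasites are distributed among the hosts.

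\begin{lemma}\label{growth}
Fix $0<\alpha'<\alpha$. For every sufficiently small $\e_0>0$, there are constants
$0<c_0\le1\le C_0$ with the following property. Let $G_n$ be the event that $\s_n<\infty$ and
that, for all $t'\ge t\ge\s_n$,
\begin{equation}\label{G}
 S(t)\ge c_0B(t),\qquad
 c_0e^{\alpha'(t'-t)}\le\frac{S(t')}{S(t)}\le C_0e^{C_0(t'-t)} .
\end{equation}
Then $\pr^a[\{\s_n<\infty\}\setminus G_n]\le Ce^{-c\sqrt n}$ for all $n\ge1$ and all
multipliers with $1-\e_0\le a\le1$.
\end{lemma}

\proof
Choose $h>0$ with $\ex^1_{e(1)}S(h)>e^{\alpha'h}$. By monotone convergence, the same
inequality holds for $\ex^{1-\e_0}_{e(1)}S(h)$ if $\e_0\le1/2$ is small enough. Let $\tau$
be a stopping time, with $s:=S(\tau)\ge1$, and consider the inequalities
\begin{equation}\label{block}
\begin{gathered}
 S(\tau+h)\ge e^{\alpha'h}s,\qquad \inf_{\tau\le t\le\tau+h}S(t)\ge\tfrac12e^{-\mu h}s,\\
 s+B(\tau+h)-B(\tau)\le2e^{\lambda h}s .
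\end{gathered}
\end{equation}
By Chernoff's bound, each fails with conditional probability at most $e^{-cs}$. For the
first, use (C2). For the second, count how many of the $s$ parasites tagged at $\tau$ are
alive at $\tau+h$. For the third, use (C1) to compare with a sum of geometric variables.

Call $\tau$ {\em regular} if (\ref{block}) holds at each of the times $\tau+ih$, $i\ge0$,
with $s$ replaced by $S(\tau+ih)$. The conditional probability that $\tau$ is not regular
is at most $\sum_i3\exp\{-cse^{\alpha'hi}\}\le Ce^{-cs}$. If $\tau$ is regular, the bounds
on $S(t')/S(t)$ in (\ref{G}) hold for all $t'\ge t\ge\tau$, with suitable constants.
Summing a geometric series also gives, for some $c_1>0$,
\begin{equation}\label{SB}
 S(t)\ge c_1\{B(t)-B(\tau)\},\qquad t\ge\tau .
\end{equation}

Let $\zeta:=\inf\{t\colon S(t)\ge\sqrt n\}$. Fix $s_*$ so large that a stopping time with
$S\ge s_*$ is regular with conditional probability at least $1/2$. The process $S$ increases
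at rate at least $\lambda_0S/2$ and decreases at rate at most $\mu S$. Hence there is a
$p_*>0$ such that, from any non-zero state, with probability at least $p_*$, the next $s_*$
changes of $S$ are all upwards, and the time of the last of them is regular. By (\ref{SB}),
$S$ then reaches $\sqrt n$ within $K:=s_*+\lceil\sqrt n/c_1\rceil$ infections. Applying this
at $\s_0,\s_K,\s_{2K},\dots$ gives $\pr^a[\s_{iK}<\zeta]\le(1-p_*)^i$, and so
\[
 \pr^a[\s_{\lfloor n/2\rfloor}<\zeta]\le Ce^{-c\sqrt n}.
\]
The probability that $\zeta$ is finite but not regular satisfies a bound of the same form.
Finally, if $\zeta\le\s_{\lfloor n/2\rfloor}$ is regular, then $B(t)-B(\zeta)\ge B(t)/2$ for
$t\ge\s_n$, and $G_n$ occurs.
\ep

From now on, $\alpha'$ and $\e_0$ are fixed, with $\e_0<\beta/(2\lambda\theta)<1/2$. Let
$\pr_N$ be the law with multiplier $\bar a^N:=\max(a^N,1-\e_0)$, and put $\pr_\infty:=\pr^1$.
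Then $\pr_N$ is the law of a time homogeneous Markov process to which Lemma~\ref{growth}
applies, and it agrees with the BK-model on $\hh_M$ whenever $S_M\le\e_0N$. Since
infinitely many infections occur on $G_m$, we can use (\ref{basic}) and Lemma~\ref{growth}
with a large fixed $m$ to conclude that
\begin{equation}\label{survive}
 \pr_N[\s_n<\infty]\to1-q\qquad\mbox{as }n,N\to\infty .
\end{equation}
Under (\ref{R}), the growth can be described more precisely.

\begin{lemma}\label{tight}
Suppose that {\rm(\ref{R})} holds. Then the random variables
\[
 (\beta\s_n-\log S_n)\bone\{\s_n<\infty\}\quad\mbox{and}\quad
 S_n^{-1}\sup_{t\le\s_n}\Pi_2(t)\,\bone\{\s_n<\infty\}
\]
are tight under $\pr_N$, uniformly over all $N\le\infty$ and $n$ with $S_n\le\e_0N$.
\end{lemma}

\proof
We have $\ex_NB(t)\le\lambda\int_0^t\ex_N\Pi_1(r)\,dr\le Ce^{\beta t}$, so that
$\beta\s_n-\log S_n$ is bounded below in probability. Summing the upward jumps of $\Pi_2$
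and using (\ref{second}) gives $\ex_N\sup_{r\le t}\Pi_2(r)\le Ce^{\beta t}$. It is thus enough
to bound $\beta\s_n-\log S_n$ above. For each fixed $m$, the variable
$\s_m\bone\{\s_m<\infty\}$ is tight, because the infection rate is at least $\lambda_0/2$
until extinction. So fix a large $m$, and let $n>m$.

On $\{\s_m<\infty\}$, tag one parasite in each of the $s:=S(\s_m)$ infected hosts. Let
$\widetilde\Pi_r(t)$ be the value of $\Pi_r$ for the tagged process at time $\s_m+t$. Then
\[
 W(t):=\widetilde\Pi_1(t)\exp\Bigl\{-\beta t+\lambda\theta\int_{\s_m}^{\s_m+t}(1-\bar a^N(r))\,dr\Bigr\}
\]
is a local martingale with $W(0)=s$. By (\ref{second}), its total quadratic variation has
conditional mean at most
\[
 Cs\int_0^\infty e^{\beta t}e^{-2(\beta-\lambda\theta\e_0)t}\,dt\le Cs .
\]
Thus $\inf_tW(t)\ge s/2$, except with conditional probability at most $C/s$. Furthermore, for any
fixed $t$, we have $\widetilde\Pi_2(t)\le mse^{\beta t}$, except with conditional probability
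at most $C/m$.

Suppose that these two inequalities hold, that $G_m$ occurs, and that $\s_m+t\le\s_n$. By
(\ref{G}), $s\ge c_0m$ and $\int_{\s_m}^{\s_n}(1-\bar a^N)\,dr\le S_n/(c_0\alpha'N)\le C$. Hence
$\widetilde\Pi_1(t)\ge cse^{\beta t}$, and the Cauchy--Schwarz inequality gives
\[
 S_n\ge S(\s_m+t)\ge\widetilde\Pi_1(t)^2/\widetilde\Pi_2(t)\ge ce^{\beta t}.
\]
This is impossible for $t=\beta^{-1}\log S_n+C'$, if the constant $C'$ is large enough. So
$\s_n\le\s_m+\beta^{-1}\log S_n+C'$, outside an event of probability at most $C/m$.
\ep

\section{Total variation approximation}\label{upper}

At each update, we replace the future values of $S$ in the multiplier by a forecast.
Given a state $\xi$ and a number $K$ with $S(\xi)\le K\le\e_0N$, put
$\varphi(y):=1-(y\wedge K)/N$. The {\em forecast} is the solution $f$ of
\begin{equation}\label{forecast}
 f(t)=\ex_\xi^{\varphi(f)}S(t),\qquad t\ge0 .
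\end{equation}
Until it reaches $K$, it is the number of infected hosts given by the deterministic
version of the BK-model, started at $\xi$.

\begin{lemma}\label{predict}
Equation {\rm(\ref{forecast})} has a unique continuous solution. Start the process with
multiplier $\bar a^N$ at $\xi$, let $\tau$ be a stopping time such that $S\le K$ up to time
$\tau$, and put $\psi(t)^2:=\ex[(S(t)-f(t))^2\bone\{t\le\tau\}]$.

\noindent{\rm(1)} For all $t\ge0$, we have $\psi(t)^2\le CS(\xi)e^{2\lambda(1+\e_0)t}$.

\noindent{\rm(2)} Suppose that {\rm(\ref{R})} holds, and that, for some constant $T$, we have
$\tau\le T$ and $\Pi_1(r)\le Ne^{\beta(r-T)}$ for $r<\tau$. Then
$\psi(t)^2\le C\,\Pi_2(\xi)e^{2\beta t}$.
\end{lemma}

\proof
Fix $t$ and a deterministic multiplier $b\le1$. Let $u_j(r)$ be the mean number of infected
hosts at time $t$, under $b$, starting from $e(j)$ at time $r\le t$; thus $u_0=0$. By (C1) and
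the supermartingale property of $e^{-\beta t}\Pi_1(t)$,
\begin{equation}\label{ubound}
 u_j(r)\le\min\{e^{\lambda(t-r)},\,je^{\beta(t-r)}\}.
\end{equation}
Associate with each initial parasite the set of hosts carrying its descendants at time
$t$. The union of any $i$ of these sets has mean size $u_i(r)$. Since the size of a union is
monotone and submodular, $u_j(r)$ is non-decreasing and concave in $j$. Hence
\begin{equation}\label{concave}
 0\le u_j-u_{j-1}\le u_j/j .
\end{equation}

The branching property gives the backward equation
\[
 -u_l'=\mu l(u_{l-1}-u_l)+\lambda b\sum_jp_{lj}u_j .
\]
Decomposing $\sum_jX_j(r)u_j(r)$ under any multiplier $a\le1$, we thus obtain
\begin{equation}\label{duhamel}
 S(t)-\ex^b_\xi S(t)=U_t+\lambda\int_0^t(a(r)-b(r))\sum_{l,j}X_l(r)p_{lj}u_j(r)\,dr,
\end{equation}
where $U_t$ is the terminal value of a local martingale on $[0,t]$, starting at zero, with
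predictable quadratic variation
\[
 \int_0^t\Bigl\{\lambda a\sum_{l,j}X_lp_{lj}u_j^2+\mu\sum_jjX_j(u_j-u_{j-1})^2\Bigr\}\,dr .
\]
By (\ref{ubound}) and (\ref{concave}), this integrand is at most
$(\lambda+\mu)S(r)e^{2\lambda(t-r)}$, and also at most $C\,\Pi_2(r)e^{2\beta(t-r)}$. Hence
$\ex U_t=0$ and
\begin{equation}\label{Ubound}
 \ex U_t^2\le CS(\xi)e^{2\lambda t};\qquad
 \ex U_t^2\le C\,\Pi_2(\xi)e^{2\beta t}\quad\mbox{under (\ref{R})}.
\end{equation}

If $a$ is also deterministic, taking means in (\ref{duhamel}) gives
\[
 |\ex_\xi^aS(t)-\ex_\xi^bS(t)|\le\lambda S(\xi)e^{\lambda t}\int_0^t|a-b|\,dr .
\]
Since $\varphi$ is Lipschitz, Picard iteration yields existence and uniqueness in
(\ref{forecast}).

Now take $a=\bar a^N$ and $b=\varphi(f)$, so that $|a(r)-b(r)|\le|S(r-)-f(r)|/N$ for
$r\le\tau$. The double sum in (\ref{duhamel}) is then at most $\e_0Ne^{\lambda(t-r)}$, and
Minkowski's inequality gives
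\[
 e^{-\lambda t}\psi(t)\le C\sqrt{S(\xi)}+\lambda\e_0\int_0^te^{-\lambda r}\psi(r)\,dr .
\]
In case (2), we bound the double sum by $\theta\Pi_1(r)e^{\beta(t-r)}$ instead, to get
\[
 e^{-\beta t}\psi(t)\le C\sqrt{\Pi_2(\xi)}
   +\lambda\theta\int_0^te^{\beta(r-T)}e^{-\beta r}\psi(r)\,dr,\qquad t\le T .
\]
Both claims follow from Gronwall's inequality.
\ep

We can now prove the main bound.

\begin{theorem}\label{main}
Let $(2\lambda-\alpha)/(2\lambda+\alpha)<\rho<1$. There is a constant $C$, depending only on
$\rho$, $\xo$ and the model parameters, such that
\[
 \Delta_k(M,N)\le C\,\frac{M^{3/(3-\rho^k)}}N
\]
for all $k\ge0$, $M\ge1$ and $N\ge S(\xo)$. In particular, if $M\ge3$ and
$k\ge\log\log M/\log(1/\rho)$, then $\Delta_k(M,N)\le Ce^{1/2}M/N$.
\end{theorem}

\proof
Choose $\alpha'$ and $\e_0$ so that $\omega:=2\lambda(1+\e_0)/\alpha'-1$ satisfies
$\omega/(\omega+2)<\rho$; note that $\omega\ge1$. We may assume that $S_M\le\e_0N$, since
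otherwise the bound is trivial for large enough $C$.

Take integers $1\le n_1\le\dots\le n_{k+1}=M$, and put $n_0:=0$. Define $b\in\cB_k$ by
(\ref{updates}), with $\tau_i:=\s_{n_i}$ for $i\le k$, with $g_0:=1$, and with
\[
 g_i(\s_{n_i}+t):=1-\{f_i(t)\wedge S_{n_{i+1}}\}/N,\qquad 1\le i\le k .
\]
Here $f_i$ is the forecast for $\xi=X(\s_{n_i})$ and $K=S_{n_{i+1}}$. We apply
Lemma~\ref{compare}\,(1) with $a=\bar a^N$, writing $I_i$ for the contribution of
$(\s_{n_i},\s_{n_{i+1}}]$ to $I$. Since $B$ has intensity at least $\Lambda/2$,
\begin{equation}\label{I0}
 N^2\ex_NI_0\le2n_1S_{n_1}^2\le Cn_1^3 .
\end{equation}

For $i\ge1$, write $n=n_i$, $n'=n_{i+1}$ and $K=S_{n'}$, and define $T$ by
$e^{\alpha'T}=K/(c_0^2n)$. By the strong Markov property and Lemma~\ref{predict}\,(1), times up
to $\s_n+T$ contribute to $N^2\ex_NI_i$ at most
\[
 \lambda K\int_0^TCS_ne^{2\lambda(1+\e_0)t}\,dt\le Cn'n\,(n'/n)^{\omega+1}.
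\]
On $G_n$, we have $S(\s_n+t)\ge c_0^2ne^{\alpha't}$ for all $t\ge0$, and so
$\s_{n'}\le\s_n+T$. Since $|a-b|\le K/N$ on $(\s_n,\s_{n'}]$, later times contribute at most
\[
 2K^2n'\,\pr_N[\s_n+T<\s_{n'}]\le C(n')^3e^{-c\sqrt n}\le C(n')^3/n .
\]
Together, these estimates give
\begin{equation}\label{sum}
 N^2\Delta_k(M,N)^2\le C\Bigl\{n_1^3+\sum_{i=1}^kn_{i+1}^2(n_{i+1}/n_i)^\omega\Bigr\}.
\end{equation}

Now put $D:=M^{3/(3-\rho^k)}$, and choose
\begin{equation}\label{levels}
 n_i:=\lceil D^{1-\rho^{i-1}/3}\rceil,\qquad 1\le i\le k+1 .
\end{equation}
With $\eta:=\{(\omega+2)\rho-\omega\}/3>0$, the right hand side of (\ref{sum}) is at most
\[
 CD^2\Bigl\{1+\sum_{i=1}^kD^{-\eta\rho^{i-1}}\Bigr\}.
\]
Let $k_*$ be the least integer $k\ge0$ with $\rho^k\log M\le1$. If $k\le k_*$, the last sum
is at most $\sum_{j\ge0}\exp\{-\eta\rho^{-j}\}<\infty$, and the stated bound follows. If
$k\ge k_*$, we use $3/(3-x)\le1+x/2$ for $0\le x\le1$ to obtain
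\[
 \Delta_k(M,N)\le\Delta_{k_*}(M,N)\le CM^{1+\rho^{k_*}/2}/N\le Ce^{1/2}M/N .
\]
This proves both assertions, after enlarging $C$.
\ep

For $k=0$, the theorem recovers the order $M^{3/2}/N$. In general, it permits
$M=o(N^{1-\rho^k/3})$, so that one update already improves the exponent, and
$O(\log\log N)$ updates suffice for all $M=o(N)$. Since $\alpha\le\lambda$, the theorem
requires $\rho>1/3$ at the least. Under (\ref{R}), the range corresponding to $\rho=1/3$ is
attained. Write
\[
 \gamma_k:=1-3^{-(k+1)} .
\]

\begin{theorem}\label{upperR}
If {\rm(\ref{R})} holds, $k$ is fixed and $M_N=o(N^{\gamma_k})$, then
$\Delta_k(M_N,N)\to0$.
\end{theorem}

\proof
We may assume that $M=M_N\to\infty$. Use the same construction, with $\rho=1/3$ in
(\ref{levels}). Then $D=M^{1/\gamma_k}=o(N)$, and $\ex_NI_0\to0$ by (\ref{I0}). By
Lemma~\ref{compare}\,(1), it is enough to show that $I_i\to0$ in probability for
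$1\le i\le k$. Write $n=n_i$ and $n'=n_{i+1}$, so that $(n')^3/n\le CD^2$.

Fix $\eta>0$. By Lemmas \ref{growth} and~\ref{tight}, and the maximal inequality for
$e^{-\beta r}\Pi_1(\s_n+r)$, there is an $A\ge1$ with the following property. For large $N$,
outside an event of probability $\eta$, either $\s_n=\infty$ or
\begin{gather*}
 \Pi_2(\s_n)\le An,\qquad \s_{n'}-\s_n\le T:=\beta^{-1}\log(An'/n),\\
 \Pi_1(\s_n+r)\le A^2ne^{\beta r}=A^3n'e^{\beta(r-T)}\quad\mbox{for all }r\ge0 .
\end{gather*}
Let $\tau$ be the least of $T$, $\s_{n'}-\s_n$, and the first $r$ at which the last inequality
fails. Since $A^3n'\le N$ for large $N$, Lemma~\ref{predict}\,(2) applies. On
$\{\s_n<\infty,\ \Pi_2(\s_n)\le An\}$, it shows that the contribution of $(\s_n,\s_n+\tau]$ to
$I_i$ has conditional mean at most
\[
 CN^{-2}n'An\,e^{2\beta T}\le CA^3D^2/N^2\to0 .
\]
Outside the exceptional event, this contribution is the whole of $I_i$. As $\eta$ is
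arbitrary, the theorem follows.
\ep

\section{Lower bounds}\label{lower}

We now show that the exponents $\gamma_k$ cannot be improved by any choice of update
times or rate functions. The time taken to pass from $n$ infections to $2n+1$ is uncertain
to order $(n+1)^{-1/2}$, and it shifts the whole of the later path. A function chosen at time
$\s_n$ can fit that path for only a small set of shifts.

\begin{lemma}\label{shift}
Let $n=n_N\ge0$ and $n'=n'_N$ satisfy $(n+1)/n'\to0$ and $n'=o(N)$. Suppose either that
$n=0$ for all $N$, or that {\rm(\ref{R})} holds. Let $g=g_N$ be a non-negative random function
determined by $\hh_n$, and put
\[
 H(g):=\int_{\s_n}^{\s_{n'}}\bigl(\sqrt{a^N}-\sqrt g\bigr)^2\Lambda\,dt .
\]
Then
\[
 \lim_{\eta\downarrow0}\,\limsup_{N\to\infty}\,
 \pr_N\Bigl[\s_{n'}<\infty,\ H(g)\le\frac{\eta\,(n')^3}{(n+1)N^2}\Bigr]=0 .
\]
\end{lemma}

\proof
Fix $w$ with $c_0e^{\alpha'w}\ge2$. Put $\ell:=\lfloor\delta_0n'\rfloor$, where $\delta_0>0$ is so
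small that $c_0^{-1}C_0e^{C_0(w+1)}S_\ell<n'$ for large $N$. We may assume that
$m:=2n+1\le\ell$. By Lemma~\ref{growth}, it suffices to work on $G_\ell$. There, (\ref{G}) shows
that $\s_\ell+w+1<\s_{n'}$, and that $\widetilde S(t):=S(\s_\ell+t)$ satisfies
\begin{equation}\label{double}
 \widetilde S(t)\ge c_0\ell,\qquad \widetilde S(t+w)\ge2\widetilde S(t),\qquad t\ge0 .
\end{equation}
Put $F:=N(1-g)^+$, so that $(\sqrt{a^N}-\sqrt g)^2\ge(S-F)^2/(4N^2)$ for almost all
$t\le\s_{n'}$. Then
\begin{equation}\label{HJ}
 H(g)\ge cn'N^{-2}J(\s_\ell),\qquad\mbox{where}\quad
 J(z):=\int_0^{w+1}\{\widetilde S(t)-F(z+t)\}^2\,dt .
\end{equation}

Suppose that $J(z)\le y^2$ and $J(z+\delta)\le y^2$, with $0<\delta\le1$. Comparing both
$\widetilde S(t+\delta)$ and $\widetilde S(t)$ with $F(z+\delta+t)$, and then using (\ref{double}),
we find that
\[
 2y\sqrt w\ge\int_0^w\{\widetilde S(t+\delta)-\widetilde S(t)\}\,dt
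 =\int_0^\delta\{\widetilde S(w+r)-\widetilde S(r)\}\,dr\ge c_0\ell\delta .
\]
Hence $\{z\colon J(z)\le y^2\}$ meets each unit interval in a set of measure at most $Cy/n'$.

Now condition on the $\s$-algebra $\cG$ generated by the entire jump chain, and by all the
holding times except those making up $[\s_n,\s_m)$. The event $G_\ell$ is $\cG$-measurable, and
so, on $G_\ell$, are the function $J$ and the time $\s_\ell-(\s_m-\s_n)$. Given $\cG$, the
difference $\s_m-\s_n$ is a sum of at least $n+1$ independent exponential variables, whose
rates are at most
\[
 R:=(\lambda+\mu)\sup_{t<\s_m}\Pi_1(t).
\]
The conditional density $p$ of $\s_\ell$ is therefore log-concave, with variance at least
$(n+1)/R^2$. A log-concave density on the line with unit variance is bounded by $1$
(Lov\'asz and Vempala 2007, Lemma~5.5), and so $\sup p\le R/\sqrt{n+1}$. By unimodality,
$\sum_{i\in{\mathbb Z}}\sup_{[i,i+1]}p\le1+3\sup p$. Thus, on $G_\ell$,
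\[
 \pr_N[J(\s_\ell)\le y^2\mid\cG]\le\frac{Cy}{n'}\Bigl(1+\frac R{\sqrt{n+1}}\Bigr).
\]
By (\ref{HJ}), the event in the lemma requires $J(\s_\ell)\le C\eta(n')^2/(n+1)$. Its conditional
probability on $G_\ell$ is thus at most $C\sqrt\eta\,\{1+R/(n+1)\}$. Finally, $R/(n+1)$ is tight on
$G_\ell$. If $n=0$, it is at most $(\lambda+\mu)\Pi_1(\xo)$, and otherwise Lemma~\ref{tight}
applies.
\ep

\begin{theorem}\label{sharp}
Fix $k\ge0$. If $k\ge1$, suppose that {\rm(\ref{R})} holds. Then
\[
 \Delta_k(M_N,N)\to0\quad\mbox{if and only if}\quad M_N=o(N^{\gamma_k}),
\]
and $\Delta_k(M_N,N)\to1-q$ if $M_N/N^{\gamma_k}\to\infty$. The statements for $k=0$ also
hold with $\Delta$ in place of $\Delta_0$.
\end{theorem}

\proof
The upper bounds are given by (\ref{basic}), Theorem~\ref{upperR} and (\ref{ceiling}). For
the lower bounds, write $M=M_N$ and $D:=M^{1/\gamma_k}$. Passing to a subsequence if necessary,
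we assume that $D/N$ is bounded away from zero. By monotonicity in $M$, we may also assume
that $M=o(N)$; this can be arranged while keeping $D/N\to\infty$, if that was so originally.
Put $n_0:=0$ and $n_i:=\lceil D^{1-3^{-i}}\rceil$ for $1\le i\le k+1$. Then $n_{k+1}=M$, and
\[
 (n_i+1)/n_{i+1}\to0,\qquad n_{i+1}^3/(n_i+1)\ge D^2/3,\qquad 0\le i\le k .
\]

Let $b=b_N\in\cB_k$ be arbitrary, as in (\ref{updates}). Let $g^{(i)}$ be the function in
force just after $\s_{n_i}$; that is, $g^{(i)}:=g_j$ on $\{\tau_j\le\s_{n_i}<\tau_{j+1}\}$. It is
determined by $\hh_{n_i}$. If $\s_M<\infty$, at least one of the $k+1$ intervals
$(\s_{n_i},\s_{n_{i+1}}]$ contains none of $\tau_1,\dots,\tau_k$, and $b=g^{(i)}$ throughout
that interval. Hence the integral $H$ of Lemma~\ref{compare}, with $a=a^N$, satisfies
$H\ge\min_iH(g^{(i)})$. Applying Lemma~\ref{shift} to each interval, and using (\ref{survive}),
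we obtain
\[
 \lim_{\eta\downarrow0}\,\liminf_{N\to\infty}\,\pr_N[H>\eta D^2/N^2]\ge1-q .
\]
The first bound in Lemma~\ref{compare}\,(2) now gives $\liminf d_M(a^N,b_N)>0$. If
$D/N\to\infty$, the second gives $\liminf d_M(a^N,b_N)\ge1-q$.
\ep

By (\ref{ceiling}), the limit $1-q$ is the largest possible: beyond $N^{\gamma_k}$, the error is
asymptotically the whole probability of a large outbreak. When (\ref{R}) fails and $k\ge1$,
Theorem~\ref{main} still applies, but we have not determined the exact exponent.

\section{Approximation at the threshold}\label{threshold}

We finally return to the usual branching process, and evaluate its error when $M$ is of
order $N^{2/3}$. Throughout this section, probabilities and expectations refer to $\pr^1$. We set
$S(\s_l):=0$ if $\s_l=\infty$.

\begin{lemma}\label{lln}
{\rm(1)} Fix $0<\delta<1$, and put $m:=\lfloor\delta M\rfloor$. There are $\hh_m$-measurable random
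variables $s_l$ such that $M^{-1}\max_{m<l\le M}|S(\s_l)-s_l|\to0$ in probability as $M\to\infty$.

\noindent{\rm(2)} If {\rm(\ref{R})} holds, then the limit
$\kappa:=\lim_{t\to\infty}\ex S(t)/\ex B(t)$ exists and is positive, and $S(\s_M)/M\to\kappa$ in
probability on the event of survival.
\end{lemma}

\proof
On $\{\s_m=\infty\}$, put $s_l:=0$. Otherwise, let $\bar S(t)$ and $\bar B(t)$ be the conditional
means of $S(\s_m+t)$ and $B(\s_m+t)$ given $\hh_m$. Define $t_l$ by $\bar B(t_l)=l$, and put
$s_l:=\bar S(t_l)$. By Lemma~\ref{growth}, it is enough to prove (1) on $G_m$, where
$\s_M-\s_m\le T$ for a constant $T=T(\delta)$.

Given $\hh_m$, the numbers of infections and of recoveries in $(\s_m,\s_m+t]$ are each sums of
at most $S_m$ independent non-decreasing processes. By (C1), on $0\le t\le T+1$, their variances
are $O(M)$, and their means are Lipschitz with constant $O(M)$. Chebyshev's inequality on a
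fine grid, together with monotonicity, shows that
\[
 M^{-1}\sup_{t\le T+1}\bigl\{|S(\s_m+t)-\bar S(t)|+|B(\s_m+t)-\bar B(t)|\bigr\}\to0
\]
in probability. On $G_m$, we also have
$\bar B'\ge\lambda_0\bar S\ge\lambda_0e^{-\mu(T+1)}c_0m$ on $[0,T+1]$. Hence
$\max_l|t_l-(\s_l-\s_m)|\to0$ in probability, and (1) follows.

For (2), note that $Q_{ij}(t):=e^{-\beta t}(j/i)\,\ex_{e(i)}X_j(t)$ is a standard Markov transition
function on the positive integers. State $1$ is accessible from every state, and
$\sup_t\sum_jjQ_{ij}(t)<\infty$ by (\ref{second}). So the class of $1$ is positive recurrent and is
reached almost surely, and every row of $Q(t)$ converges to the same distribution $\pi$. It
follows that, for each $i$,
\begin{align*}
 i^{-1}e^{-\beta t}\,\ex_{e(i)}S(t)&\to\kappa_S:=\sum_j\pi_j/j,\\
 i^{-1}e^{-\beta t}\,\ex_{e(i)}B(t)&\to\kappa_B:=\frac\lambda\beta\sum_j\pi_j(1-p_{j0})/j,
\end{align*}
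the left hand sides being bounded uniformly in $i$ and $t$. Thus $\kappa=\kappa_S/\kappa_B$.

Since $\sum_{i>i_0}iX_i\le\Pi_2/i_0$, we deduce that $\bar S(t)/\bar B(t)\to\kappa$ as $t\to\infty$,
uniformly in $m\ge1$ and over all states with $c_0m\le\Pi_1(\s_m)\le\Pi_2(\s_m)\le Am$, for any fixed
$A$. By Lemmas \ref{growth} and~\ref{tight}, these inequalities hold on survival with probability
close to $1$, if $A$ and $m$ are large. Now $s_M/M=\bar S(t_M)/\bar B(t_M)$, and $t_M$ is large when
$\delta$ is small, because $\bar B(t)\le m+S_me^{\lambda t}$. Use (1), and let $M\to\infty$, then
$\delta\to0$, and then $A\to\infty$.
\ep

Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}\label{profile}
Suppose that $M_N/N^{2/3}\to x\in(0,\infty)$, and put
$V_N:=N^{-2}\sum_{l=1}^{M_N}S(\s_l)^2$. Then
\[
 \Delta(M_N,N)=\ex\bigl\{2\Phi\bigl(\tfrac12\sqrt{V_N}\bigr)-1\bigr\}+o(1).
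\]
If {\rm(\ref{R})} also holds, then
\[
 \Delta(M_N,N)\to(1-q)\bigl\{2\Phi\bigl(\kappa\sqrt{x^3/12}\bigr)-1\bigr\}.
\]
\end{theorem}

\proof
Write $M=M_N$. Put $y_l:=N^{-1}S(\s_l-)$ if $\s_l<\infty$, and $y_l:=0$ otherwise, and define
\[
 Z_n:=\sum_{l\le n}y_l-N^{-1}\int_0^{\s_n}S\Lambda\,dt .
\]
This is a martingale with $\ex Z_n^2\le nS_n^2/N^2$. The $V_N$ are uniformly bounded,
$\sum_{l\le M}y_l^2=V_N+o(1)$, and $\sum_{l\le M}y_l^3=O(N^{-1/3})$. By (\ref{LR}),
$\Delta(M,N)=\ex(1-L)^+$, where
\begin{equation}\label{logL}
 \log L=-Z_M-\tfrac12V_N+o(1).
\end{equation}

To find the joint limit of $Z_M$ and $V_N$, we use the device of McLeish~(1974). For real $u$,
\[
 \cE_n:=\exp\Bigl\{-{\rm i}uN^{-1}\int_0^{\s_n}S\Lambda\,dt\Bigr\}\prod_{l\le n}(1+{\rm i}uy_l),
 \qquad n\le M,
\]
is a uniformly bounded stochastic exponential sampled at the times $\s_n$, and hence a
martingale. Furthermore, $\cE_M=\exp\{{\rm i}uZ_M+\frac12u^2V_N\}+o(1)$.

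By Lemma~\ref{lln}\,(1), letting $\delta$ tend to zero sufficiently slowly, there are $m=o(M)$ and
uniformly bounded $\hh_m$-measurable random variables $\widetilde V_N$ such that
$V_N-\widetilde V_N\to0$ in probability. Since $m=o(N^{2/3})$, we also have $\cE_m\to1$ in
probability. Hence, for any bounded continuous function $\chi$,
\begin{align*}
 \ex\{e^{{\rm i}uZ_M}\chi(V_N)\}
 &=\ex\{\cE_M\,e^{-u^2\widetilde V_N/2}\chi(\widetilde V_N)\}+o(1)\\
 &=\ex\{\cE_m\,e^{-u^2\widetilde V_N/2}\chi(\widetilde V_N)\}+o(1)\\
 &=\ex\{e^{-u^2V_N/2}\chi(V_N)\}+o(1).
\end{align*}
So, along any subsequence on which $V_N$ converges in distribution to some $V$, the pair
$(Z_M,V_N)$ converges in distribution to $(Z\sqrt V,V)$, with $Z$ standard normal and independent
of $V$. The first assertion now follows from (\ref{logL}), because
\[
 \ex\bigl\{(1-e^{-Z\sqrt V-V/2})^+\bigm|V\bigr\}=2\Phi(\tfrac12\sqrt V)-1 .
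\]
Under (\ref{R}), Lemma~\ref{lln}\,(2) and bounded convergence show that $V_N$ converges in
probability to $\kappa^2x^3/3$ on survival, and to zero on extinction. This gives the second
assertion.
\ep

For example, if $Y_1\equiv1$ and $\xo=e(1)$, the BK-model is the Markovian SIS epidemic with one
initial infective, and $\kappa=1-q=1-\mu/\lambda$. The error of the usual approximation then
rises from $0$ to $1-\mu/\lambda$ on the scale $N^{2/3}$, along the curve given in
Theorem~\ref{profile}. By Theorem~\ref{sharp}, a single update postpones the breakdown to exactly
the order $N^{8/9}$.

\end{document}
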